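\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\oo}{\overline\Omega}
\newcommand{\cS}{({\mathcal S})}

\title{\sc A short existence proof for a singular Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Ghergu and R\u adulescu for a singular Gierer--Meinhardt system with different sources and Dirichlet data. The sources are truncated in a way that preserves their order, and one linear barrier then controls both the size of the inhibitor and its boundary values. No degree theory, change of unknown, auxiliary nonlinear problem or exterior-sphere barrier is needed, and a differentiability hypothesis is removed. The accompanying nonexistence and one-dimensional uniqueness theorems also receive short proofs.\\
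{\bf 2020 Mathematics Subject Classification}: 35J57, 35J75, 35B50.\\
{\bf Key words}: Gierer--Meinhardt system; Singular nonlinearity; Truncation; Maximum principle.
\end{abstract}

\section{Introduction and the main results}

Building on ideas of Turing \cite{T}, Gierer and Meinhardt \cite{GM} explained the formation of biological patterns by the interaction of two substances: an activator $u$, which stimulates the production of both, and an inhibitor $v$, which slows it down. In their model the production rates are quotients such as $u^p/v^q$. When the concentrations vanish on the boundary, these quotients become singular there. Moreover, the system is not cooperative.

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain. The subject of this paper is the steady-state problem
\[
\left\{\begin{aligned}
&\Delta u-\alpha u+\frac{f(u)}{g(v)}+\rho(x)=0,\quad u>0&&\text{in }\Omega,\\
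&\Delta v-\beta v+\frac{h(u)}{k(v)}=0,\quad v>0&&\text{in }\Omega,\\
&u=v=0&&\text{on }\partial\Omega.
\end{aligned}\right.\tag{$\mathcal S$}
\]
Here $\alpha,\beta>0$, and $\rho\in C^{0,\gamma}(\oo)$, $0<\gamma<1$, is nonnegative and not identically zero (see Remark 2 for less regular $\rho$). The functions $f,g,h,k:[0,\infty)\to[0,\infty)$ are nondecreasing and $\gamma$-H\"older on bounded intervals, and $g$ and $k$ vanish exactly at $0$. A classical solution has both components in $C^2(\Omega)\cap C(\oo)$.

Choi and McKenna \cite{CM} treated a case with a common source, in which subtracting the equations cancels the singular term. They also proved uniqueness on an interval. Different sources were studied by Ghergu and R\u adulescu \cite{GR} (see also \cite{GRn}), whose main theorem gives a classical solution of $\cS$ under an ordering condition and a growth condition on the nonlinearities. For later work on singular systems of this kind we refer to Hern\'andez, Mancebo and Vega \cite{HMV}, Ghergu \cite{G}, and Peng, Song and Wei \cite{PSW}. We know of no earlier simplification of the proof in \cite{GR} that covers its general nonlinearities.

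Our main purpose is to give one; this is Theorem \ref{exist} in Section 3. The proof in \cite{GR} regularizes the system, compares $u-v$ with the solution $\zeta$ of a linear problem, and ends with an interior compactness argument. We keep these ideas. In between, that proof needs four further constructions:
\begin{itemize}
\item a differential inequality for $\int_0^vk$, which bounds $v$ and uses $k\in C^1$;
\item a degree argument based on this bound, which solves the regularized system;
\item an auxiliary nonlinear boundary value problem, which bounds $v$ from below;
\item a barrier built on exterior spheres, which gives continuity at the boundary.
\end{itemize}
All four can be dropped. We cut off both sources at the same height $n$. This preserves their order, and makes the approximate system solvable by Schauder's theorem before any estimate is known. The lower bound for the approximations $v_n$ comes from positivity of a linear solution operator. The first and last constructions are replaced together by the inequality
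\[
v_n\le\delta+C_\delta\,\eta\quad\text{for all }\delta>0,\qquad\text{where }-\Delta\eta=1,\quad \eta|_{\partial\Omega}=0 .
\]
Its proof takes one line, because the maximum principle is applied only on $\{v_n>\delta\}$, where there is no singularity.

Both devices have precedents for scalar equations. Truncation followed by Schauder's theorem is used by Boccardo and Orsina \cite{BO} and by Giachetti, Mart\'\i nez-Aparicio and Murat \cite{GMM}. The idea of reading the boundary condition from the functions $(v-\delta)^+$ appears, for weak solutions, in Canino and Degiovanni \cite{CD} and in \cite{GMM}.

We also prove the two companion theorems of \cite{GR}. Section 2 recalls the linear theory and gives the nonexistence criterion. There we use the barrier and the test function of \cite{GR}, and only shorten the argument. Section 3 needs nothing from it for Theorem \ref{exist} except the linear theory.

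Section 4 deals with uniqueness on an interval. The proofs in \cite{CM,GR} show first that the difference of two solutions has finitely many zeros, which requires a study of singular linear ordinary differential equations. We avoid this step: two distinct solutions would produce a chain of nodal intervals along which their difference is unbounded.

\section{Linear tools and nonexistence}

Besides Schauder's fixed point theorem, we use the following classical facts; see \cite[Chapters 3, 4, 6 and 9]{GT}. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{itemize}
\item[(L1)] Let $\omega$ be bounded and open, and let $z\in C^2(\omega)\cap C(\overline\omega)$. If $z\le0$ on $\partial\omega$ and $\Delta z\ge0$ wherever $z>0$, then $z\le0$ in $\omega$. This is the weak maximum principle on $\{z>0\}$.

\item[(L2)] For $\mu\ge0$, the Dirichlet solution operator $G_\mu=(-\Delta+\mu)^{-1}$ preserves order and is bounded from $C(\oo)$ to $C^1(\oo)$. In particular it is compact on $C(\oo)$. If $\theta\in C(\oo)$ is locally H\"older, then $G_\mu\theta\in C^2(\Omega)$. If also $0\le\theta\not\equiv0$, then $G_\mu\theta\ge cd$ for some $c>0$.

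\item[(L3)] For concentric balls $B'\Subset B$ and $z\in C^2(B)$,
\begin{align*}
\|z\|_{C^1(B')}&\le C\big(\|z\|_{L^\infty(B)}+\|\Delta z\|_{L^\infty(B)}\big),\\
\|z\|_{C^{2,\gamma}(B')}&\le C\big(\|z\|_{L^\infty(B)}+\|\Delta z\|_{C^{0,\gamma}(B)}\big).
\end{align*}
\end{itemize}

Throughout the paper,
\[
\zeta=G_\alpha\rho,\qquad \eta=G_01,\qquad F(t_1,t_2)=\frac{f(t_1)}{g(t_2)},\qquad H(t_1,t_2)=\frac{h(t_1)}{k(t_2)} .
\]
By (L1), every classical solution of $\cS$ satisfies $u\ge\zeta$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$, and let $\varphi>0$ be its eigenfunction with $\int_\Omega\varphi=1$. By Hopf's lemma, $\nabla\varphi\ne0$ on $\partial\Omega$.

\begin{lem}\label{test}
Let $\mu\ge0$, and let $z\in C^2(\Omega)\cap C(\oo)$ satisfy $z\ge0$ and $\theta:=-\Delta z+\mu z\ge0$. Then $\int_\Omega\theta\varphi\le(\lambda_1+\mu)\int_\Omega z\varphi$.
\end{lem}

\begin{proof}
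For small $t>0$ the set $\{\varphi>t\}$ is smooth, and Green's identity gives
\[
\int_{\{\varphi>t\}}(\varphi-t)(-\Delta z)=\lambda_1\int_{\{\varphi>t\}}z\varphi-\int_{\{\varphi=t\}}z|\nabla\varphi|\le\lambda_1\int_\Omega z\varphi .
\]
Hence $\int_\Omega\theta\,(\varphi-t)^+\le(\lambda_1+\mu)\int_\Omega z\varphi$. Now let $t\downarrow0$.
\end{proof}

The increasing function
\[
\Phi(t)=\int_0^t\Big(2\int_\tau^1\frac{ds}{k(s)}\Big)^{-1/2}d\tau
\]
maps $[0,1)$ onto an interval $[0,a)$ with $a\le\sqrt{2k(1)}$. Its inverse $\Psi$ satisfies $\Psi(0)=0$, and $\Psi'>0$, $\Psi''=-1/k(\Psi)$ on $(0,a)$.

\begin{theorem}[{\cite[Theorem 2.1]{GR}}]\label{nonexist}
The system $\cS$ has no classical solution if
\begin{equation}\label{div}
\int_0^a\frac{t\,f(mt)}{g(M\Psi(t))}\,dt=+\infty\qquad\text{whenever }0<m<1<M .
\end{equation}
\end{theorem}

\begin{proof}
Let $(u,v)$ be a solution. By (L2), $u\ge\zeta\ge m\varphi$ for some $m\in(0,1)$. Fix $0<b<\min\{a,\|\varphi\|_\infty\}$ so small that $|\nabla\varphi|$ is bounded away from zero on $\omega=\{0<\varphi<b\}$. Choose $M>1$ with $M\Psi(b)\ge\|v\|_\infty$ and $M|\nabla\varphi|^2\ge h(u)$ in $\omega$. Then $z=v-M\Psi(\varphi)$ is nonpositive on $\partial\omega$. Where $z>0$ we have $k(v)\ge k(\Psi(\varphi))$, so
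\[
\Delta z=\beta v-\frac{h(u)}{k(v)}+\frac{M|\nabla\varphi|^2}{k(\Psi(\varphi))}+M\lambda_1\varphi\Psi'(\varphi)\ge0 .
\]
By (L1), $v\le M\Psi(\varphi)$ in $\omega$. Writing $\Theta(t)$ for the integrand in \eqref{div}, we obtain $\Theta(\varphi)\le\varphi F(u,v)$ in $\omega$. The right-hand side is integrable by Lemma \ref{test}, applied to $u$. The coarea formula and the divergence theorem now yield
\[
+\infty>\int_\omega\Theta(\varphi)|\nabla\varphi|^2
=\int_0^b\Theta(t)\Big(\lambda_1\int_{\{\varphi>t\}}\varphi\Big)dt
\ge\Big(\lambda_1\int_{\{\varphi>b\}}\varphi\Big)\int_0^b\Theta(t)\,dt .
\]
Since $\Theta$ is bounded on $[b,a)$, condition \eqref{div} fails.
\end{proof}

\section{The existence theorem}

Let $h>0$ on $(0,\infty)$ and put $K(t)=\int_0^tk(s)\,ds$. We consider the hypotheses
\begin{itemize}
\item[$(A_1)$] $\dfrac{f(t_1)}{h(t_1)}\le\dfrac{g(t_2)}{k(t_2)}$ whenever $t_1\ge t_2>0$;
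\item[$(A_2)$] $\displaystyle\lim_{t\to\infty}\frac{K(t)}{h(t+c)}=+\infty$ for every $c>0$.
\end{itemize}
They are those of \cite{GR}, without the requirement $k\in C^1(0,\infty)$. The condition $\beta\le\alpha$ below is imposed in the introduction of \cite{GR} and used in the proof given there. Proposition \ref{needed} shows that it cannot be omitted.

\begin{theorem}[{\cite[Theorem 3.1]{GR}}]\label{exist}
If $\beta\le\alpha$ and $(A_1)$, $(A_2)$ hold, then $\cS$ has a classical solution.
\end{theorem}

\begin{proof}
Hypothesis $(A_1)$ says that $F(t_1,t_2)\le H(t_1,t_2)$ for $t_1\ge t_2>0$. Put $c=\|\zeta\|_\infty+1$. Since $K(t)\le tk(t)$, hypothesis $(A_2)$ gives $H(t+c,t)\le\beta t$ for large $t$. Hence for each $\delta>0$ there is $C_\delta>0$ with
\begin{equation}\label{growth}
H(t+c,t)\le\beta t+C_\delta\qquad\text{for all }t\ge\delta .
\end{equation}

\noindent{\it Step 1: truncation.} For $n\ge1$ and $t_1,t_2\ge0$ let
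\[
F_n(t_1,t_2)=\min\big\{n,\,F(t_1+\tfrac1n,\,t_2+\tfrac1n)\big\},
\]
and define $H_n$ from $H$ in the same way. These functions are continuous, take values in $[0,n]$, and still satisfy $F_n\le H_n$ for $t_1\ge t_2$. By (L2), the map
\[
(u,v)\longmapsto\big(\zeta+G_\alpha F_n(u,v),\ G_\beta H_n(u,v)\big)
\]
sends the closed convex cone of nonnegative pairs in $C(\oo)^2$ continuously into a compact subset of itself. Schauder's theorem \cite[Corollary 11.2]{GT} gives a fixed point $(u_n,v_n)$. Its components are $C^1$, so the sources are locally H\"older. Thus $u_n,v_n\in C^2(\Omega)$, they vanish on $\partial\Omega$, and
\begin{equation}\label{approx}
\Delta u_n=\alpha u_n-F_n(u_n,v_n)-\rho,\qquad \Delta v_n=\beta v_n-H_n(u_n,v_n).
\end{equation}

\noindent{\it Step 2: bounds.} Where $z=u_n-v_n-\zeta$ is positive we have $u_n>v_n$, so
\begin{equation}\label{diff}
\Delta z=\alpha z+(\alpha-\beta)v_n+(H_n-F_n)(u_n,v_n)\ge0 .
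\end{equation}
By (L1), $u_n\le v_n+\zeta$. Consequently $H_n(u_n,v_n)\le H(v_n+c,v_n)$ on $\{v_n>\delta\}$, and on this set \eqref{growth} gives
\[
\Delta(v_n-\delta-C_\delta\eta)=\beta v_n+C_\delta-H_n(u_n,v_n)\ge0 .
\]
By (L1) again, $v_n\le\delta+C_\delta\eta$. In particular $v_n\le M:=1+C_1\|\eta\|_\infty$. By (L2) it follows that $v_n\ge\xi:=G_\beta\min\{1,H(\zeta,M+1)\}$, and that $\zeta,\xi>0$ in $\Omega$. Altogether, for all $n\ge1$ and $\delta>0$,
\begin{equation}\label{bounds}
0<\zeta\le u_n\le v_n+\zeta,\qquad 0<\xi\le v_n\le\delta+C_\delta\eta\qquad\text{in }\Omega .
\end{equation}

\noindent{\it Step 3: the limit.} On a ball $B\Subset\Omega$, the bounds \eqref{bounds} keep $(u_n,v_n)$ in a fixed compact subset of $(0,\infty)^2$. On this subset $F_n$ and $H_n$ are bounded in $C^{0,\gamma}$ and converge uniformly to $F$ and $H$. The two estimates in (L3), applied in turn to \eqref{approx}, therefore bound $u_n$ and $v_n$ locally in $C^1$ and then in $C^{2,\gamma}$. A subsequence converges in $C^2_{\rm loc}(\Omega)$ to a pair $(u,v)$ that satisfies the equations of $\cS$ and the bounds \eqref{bounds}. These bounds give $u,v>0$, and
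\[
\limsup_{x\to\partial\Omega}u(x)\le\limsup_{x\to\partial\Omega}v(x)\le\delta\qquad\text{for every }\delta>0 .
\]
So $u$ and $v$ extend continuously by zero to $\partial\Omega$.
\end{proof}

\noindent{\bf Remark 1.} Hypothesis $(A_2)$ was used only through \eqref{growth}, and the monotonicity of $f$ and $g$ was not used. The theorem applies in particular to
\begin{equation}\label{powers}
F(t_1,t_2)=\frac{t_1^p}{t_2^q},\qquad H(t_1,t_2)=\frac{t_1^{p+\sigma}}{t_2^{q+\sigma}},
\end{equation}
when $p,\sigma\ge0$, $q>0$ and $p-q<1$.

\medskip

\noindent{\bf Remark 2.} The boundary behavior of $\rho$ enters only through $\zeta$. If $\rho$ is merely locally $\gamma$-H\"older in $\Omega$, the proof is unchanged, provided that $-\Delta\zeta+\alpha\zeta=\rho$ has a solution in $C^2(\Omega)\cap C(\oo)$ vanishing on $\partial\Omega$. This holds for bounded $\rho$. It is also necessary: if $(u,v)$ solves $\cS$, the solutions of the linear problem on an increasing smooth exhaustion of $\Omega$ lie between $0$ and $u$, and increase to such a $\zeta$. In particular, Theorem \ref{nonexist} also holds for locally H\"older $\rho$.

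\medskip

We now show that some restriction on $\beta$ is needed.

\begin{prop}\label{needed}
The functions $f(t)=h(t)=e^t$ and $g(t)=k(t)=te^t$ satisfy $(A_1)$ and $(A_2)$. For these functions, $\cS$ has no classical solution when $\beta$ is so large that $\beta-\alpha>(\lambda_1+\alpha)\sqrt{\lambda_1+\beta}$.
\end{prop}

\begin{proof}
The first assertion is immediate, since $K(t)=(t-1)e^t+1$. If $(u,v)$ is a solution and $w=u-v$, then
\[
-\Delta w+\alpha w=(\beta-\alpha)v+\rho,\qquad -\Delta v+\beta v=e^w/v ,
\]
and $w\ge0$ by (L1). We apply Lemma \ref{test} to both equations. Together with $w^2\le e^w$ and the Cauchy--Schwarz inequality, it gives
\[
\frac{\beta-\alpha}{\lambda_1+\alpha}\int_\Omega v\varphi\le\int_\Omega w\varphi
\le\Big(\int_\Omega v\varphi\Big)^{1/2}\Big(\int_\Omega\frac{e^w}{v}\,\varphi\Big)^{1/2}
\le\sqrt{\lambda_1+\beta}\int_\Omega v\varphi ,
\]
which is impossible.
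\end{proof}

\section{Uniqueness on an interval}

In this section $\Omega=(0,1)$, $\beta\le\alpha$, and the sources are the powers \eqref{powers} with $0<q\le p\le1$ and $\sigma\ge0$.

\begin{theorem}[{\cite[Theorem 4.1]{GR}}]\label{unique}
Under these assumptions $\cS$ has exactly one classical solution, and its components belong to $C^2[0,1]$.
\end{theorem}

Existence is contained in Theorem \ref{exist}. We begin with the regularity.

\begin{lem}\label{reg}
Every classical solution satisfies $u,v\in C^2[0,1]$ and $c_1d\le u,v\le c_2d$ for some $c_1,c_2>0$.
\end{lem}

\begin{proof}
By (L1), $u\ge\zeta$ and $v\ge G_\beta H(\zeta,\|v\|_\infty)$, so $u,v\ge c_1d$ by (L2). The computation \eqref{diff} gives $u\le v+\zeta$. Hence $u/v$ is bounded, and so are the sources $(u/v)^qu^{p-q}$ and $(u/v)^{q+\sigma}u^{p-q}$. Thus $u,v\in C^1[0,1]$, which gives the upper bound. Since $v'\ne0$ at $0$ and $1$, the quotient $u/v$ extends continuously to $[0,1]$. By the equations, so do $u''$ and $v''$.
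\end{proof}

Let $(u_1,v_1)$ and $(u_2,v_2)$ be solutions, and put $U=u_2-u_1$, $V=v_2-v_1$. By the mean value theorem and Lemma \ref{reg},
\begin{equation}\label{lin}
-U''+\alpha U=a_1U-b_1V,\qquad -V''+\beta V=a_2U-b_2V,
\end{equation}
where each of the functions $a_i,b_i$ lies between two positive multiples of $d^{\,p-q-1}$.

A {\it nodal interval} of $U$ is a component $I$ of $\{U\ne0\}$. Its {\it sign} is the sign of $U$ on it, and we write $\|U\|_I=\sup_I|U|$. The same terms apply to $V$. Interlacing of nodal intervals underlies the proofs in \cite{CM,GR}, and was used for predator--prey systems by L\'opez-G\'omez and Pardo \cite{LP}. We add estimates for the amplitudes.

\begin{lem}\label{nodal}
There is $C>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] Each nodal interval $J$ of $V$ meets a nodal interval $I$ of $U$ of the same sign such that $\|V\|_J\le C\|U\|_I$.
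\item[\rm(ii)] Each nodal interval $I$ of $U$ meets a nodal interval $J$ of $V$ of the opposite sign such that $\|U\|_I\le C|I|\,(\|U\|_I+\|V\|_J)$.
\end{itemize}
\end{lem}

\begin{proof}
Exchanging the two solutions if necessary, we may take the given interval to be positive.

(i) At a maximum point of $V$ in $J$, the second equation in \eqref{lin} gives $U>(b_2/a_2)\|V\|_J$. Take for $I$ the nodal interval containing this point.

(ii) Write $I=(x_1,x_2)$, and suppose first that $V\ge0$ on $I$. Since $p\le1$, the Wronskian $W=u_1u_2'-u_2u_1'$ satisfies
\[
W'=u_1u_2\big(u_1^{p-1}v_1^{-q}-u_2^{p-1}v_2^{-q}\big)+\rho U\ge\rho U\ge0\quad\text{in }I .
\]
At the endpoints $W=u_1U'$, so $W(x_1)\ge0\ge W(x_2)$. Hence $W\equiv0$ and $\rho\equiv0$ in $I$. The first identity makes $U$ a positive multiple of $u_1$ on $I$, so that $I=(0,1)$. The second then contradicts $\rho\not\equiv0$.

Thus $V$ has a negative minimum on $\overline I$. Let $J$ be the nodal interval containing a minimum point. It is open, so it meets $I$. As $p\ge q$, the first equation in \eqref{lin} gives
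\[
-U''\le\frac Cd\,\big(\|U\|_I+\|V\|_J\big)\quad\text{in }I .
\]
The Dirichlet Green function $\Gamma$ of $-d^2/dx^2$ on $I$ satisfies $0\le\Gamma(x,y)\le\operatorname{dist}(y,\partial I)\le d(y)$. Integrating against it proves (ii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{unique}.} Suppose that the two solutions differ. By Lemma \ref{nodal}(i), $U\not\equiv0$, so $U$ has a nodal interval $I_1$. Using (ii) and (i) alternately, we obtain nodal intervals $I_1,J_1,I_2,J_2,\dots$, each of which meets the next. The signs of $I_n$ and $I_{n+1}$ are opposite, so these intervals are disjoint. The same holds for $J_n$ and $J_{n+1}$.

The chain cannot turn back. Write $I<I'$ when $I$ lies to the left of $I'$. If $I_n<I_{n+1}$, then $J_n$ contains the left endpoint of $I_{n+1}$. Since $J_{n+1}$ meets $I_{n+1}$, we get $J_n<J_{n+1}$. For the same reason, $J_n<J_{n+1}$ implies $I_{n+1}<I_{n+2}$. The case $I_{n+1}<I_n$ is symmetric. Therefore the $I_n$ are pairwise disjoint, and $|I_n|\to0$.

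By Lemma \ref{nodal}, the positive numbers $m_n=\|U\|_{I_n}$ satisfy
\[
m_n\le C|I_n|\,(m_n+Cm_{n+1}).
\]
Hence $m_{n+1}\ge2m_n$ for all large $n$. This is impossible, because $U$ is bounded. \qed

\end{document}
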